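\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathbf c}

\begin{document}
\title{The Sharp Size of Exceptional Sets for Typical Interval Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a typical interval exchange transformation is from being mixing. For almost every exchange of $d\ge3$ intervals with the order-reversing permutation, there is one set $J\subseteq\mathbb N$ with
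\[
|J\cap[0,N]|=\exp\bigl((\log N)^{1/d+o(1)}\bigr)
\]
outside of which all correlations converge. The exponent cannot be lowered for any nontrivial measurable set, because the map has a rigidity sequence of the same growth. For a general permutation without removable discontinuities the exponent is $1/(d-\nu+1)$, where $\nu$ is a maximal number of homologous cylinders. The best earlier upper bounds were of the form $N^{1-\alpha}$. As an application we find the growth threshold below which the mean ergodic theorem holds along every sequence.
\end{abstract}
\maketitle

\section{Introduction}

A probability-preserving transformation $T$ is \emph{mixing} if
\begin{equation}\label{eq:mix}
\mu(A\cap T^{-n}B)\longrightarrow\mu(A)\mu(B)
\end{equation}
for all measurable $A,B$. It is \emph{weakly mixing} if the same holds once a set of times of density zero is discarded. Following Park and Park \cite{PP}, we call $J\subseteq\mathbb N$ \emph{exceptional} for $(A,B)$ if \eqref{eq:mix} holds as $n\to\infty$ outside $J$, and \emph{universal} if it is exceptional for every pair. They proposed to measure the failure of mixing by the growth of $|J\cap[0,N]|$, and showed that for Chacon's map the necessary growth lies just beyond every power of $\log N$.

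Interval exchange transformations are the main natural class in which this problem arises. None of them is mixing \cite{Ka}, while almost all of those that are not rotations are weakly mixing \cite{AF}. Three questions suggest themselves, the first of which is raised in \cite[\S6.4]{PP}.
\begin{enumerate}
\item How large is the smallest exceptional set of a typical interval exchange?
\item Which mechanism produces the times that have to be discarded?
\item How sparse can a sequence be and still be guaranteed to detect ergodicity?
\end{enumerate}
We answer all three.

\subsection{Main results}
Let $\pi$ be an irreducible permutation of $\{1,\dots,d\}$, $d\ge2$. For $\lambda\in\R^d_{\ge0}$, the map $T=T_\lambda$ cuts $[0,\sum\lambda_a)$ into consecutive intervals $I_a$ of length $\lambda_a$ and moves $I_a$ to position $\pi(a)$. Thus $Tx=x+(\Omega\lambda)_a$ on $I_a$, where $\Omega$ is the antisymmetric matrix whose entry $\Omega_{ab}$, for $a<b$, is $1$ if $\pi(a)>\pi(b)$ and $0$ otherwise.

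We call $\pi$ \emph{reduced} if there is no $a$ such that
\[
\pi(a+1)=\pi(a)+1,\qquad\text{or}\qquad \pi(a)=d,\quad\pi(a+1)=1,\quad\pi(1)=\pi(d)+1 .
\]
This excludes rotations, so $d\ge3$. It is otherwise only a normalization: in either excluded case $T$ is, after a rotation of the circle, an exchange of fewer intervals.

Put $\one=(1,\dots,1)$ and $\K=\ker\Omega\cap\one^\perp$. Two vectors are \emph{congruent}, written $\equiv$, if their difference lies in $\K$. The \emph{Parikh vector} of an orbit segment lists its numbers of visits to $I_1,\dots,I_d$. Let $\nu=\nu(\pi)$ be the largest number of linearly independent, pairwise congruent vectors that occur as Parikh vectors of periodic orbits of a single map $T_\lambda$, $\lambda\in\R^d_{\ge0}$. In a suspension, such orbits form homologous cylinders with equal periods. Set
\[
\gamma=\gamma(\pi)=\frac1{d-\nu+1}.
\]

\begin{theorem}\label{thm:upper}
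Let $\pi$ be reduced. For almost every $\lambda$, the map $T_\lambda$ has a universal exceptional set $J$ with
\[
|J\cap[0,N]|\le\exp\bigl((\log N)^{\gamma+o(1)}\bigr).
\]
\end{theorem}

The exponent is optimal for every nontrivial set, and the reason is rigidity. Recall that an infinite set $R\subseteq\mathbb N$ is a \emph{rigidity sequence} if $f\circ T^n\to f$ along $R$ for all $f\in L^2$.

\begin{theorem}\label{thm:lower}
Let $\pi$ be reduced. For almost every $\lambda$, the map $T_\lambda$ has a rigidity sequence $R$ with
\[
|R\cap[0,N]|\ge\exp\bigl(c(\log N)^{\gamma}/\log\log N\bigr)
\]
for all large $N$, where $c=c(\pi)>0$. If $0<\mu(A)<1$, every exceptional set for $(A,A)$ contains all but finitely many elements of $R$.
\end{theorem}

One always has $1/d\le\gamma\le1/3$, and the classical permutations have the smallest value.

\begin{corollary}\label{cor:sym}
Let $d\ge3$ and $\pi(a)=d+1-a$, or let $\pi$ be reduced with $\Omega$ invertible. For almost every $\lambda$, the optimal size of an exceptional set and the optimal size of a rigidity sequence are both $\exp((\log N)^{1/d+o(1)})$.
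\end{corollary}

\begin{corollary}\label{cor:erg}
Let $\pi$ be reduced. Almost every $T_\lambda$ has the following property. If $\rho<1/\gamma$ and $(n_k)$ is any strictly increasing sequence with $n_k\le\exp((\log k)^\rho)$ for large $k$, then
\[
\frac1K\sum_{k\le K}f\circ T^{n_k}\longrightarrow\int f\,d\mu\quad\text{in $L^2$, for every }f\in L^2 .
\]
For every $\rho>1/\gamma$ this fails for some such sequence.
\end{corollary}

\subsection{Related work}
Typical weak mixing is due to Katok and Stepin \cite{KS} for three intervals, to Veech \cite{V84} for a class of permutations, and to Avila and Forni \cite{AF} in general. Rational billiards were treated by Arana-Herrera, Chaika and Forni \cite{ACF}. Rates were obtained for translation flows by Bufetov and Solomyak \cite{BS18,BS21} and by Forni \cite{F22}, and for interval exchanges by Avila, Forni and Safaee \cite{AFS}. From the last of these, Park and Park \cite{PP} deduced exceptional sets of size $N^{1-\alpha}$ in genus at least two and $N/(\log N)^{\alpha}$ in genus one, for regular observables. These are the closest earlier results that we know.

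In the other direction, Veech \cite{V84} proved that typical interval exchanges are rigid. Chaika \cite{Ch} found rigidity sequences inside any prescribed set of density one, and Chaika and Davis \cite{CD} used partial rigidity to restrict mixing sequences. General rigidity sequences are studied in \cite{BJLR}. Fourier decay outside a sparse set of frequencies is known for non-concentrated measures through $L^2$-flattening; see \cite{BKS}.

\subsection{Main Ideas and Outline of Paper}
Put $\kappa=d-\nu$. At a given dyadic scale, $T$ has a power that is rigid up to an error $\delta$ with probability about $\delta^\kappa$. Among $L=\log N$ scales there are then about $L\delta^\kappa$ such powers, and $1/\delta$ of them can be added before rigidity is lost. The two numbers agree when $\delta=L^{-\gamma}$, and the subset sums give Theorem~\ref{thm:lower}. The work lies in showing that nothing else contributes more.

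In Section~\ref{sec:count} we bound the number of large correlations in terms of the number of \emph{cheap} scales. These are the scales at which some power of $T$ nearly maps one short average to another. The argument is a Hilbert space form of the induction on scales of Dyatlov and Jin \cite{DJ}, combined with a count of Sauer--Shelah type.

In Section~\ref{sec:rv} we show that at a cheap scale some power of $T$ is locally almost a translation. We use twisted Birkhoff sums as in \cite{BS18,BS21,AFS}, the expansion of lines from \cite{AF}, and a Lyapunov function in the style of \cite{EM}.

In Section~\ref{sec:graphs} we prove that this event has probability $O(\delta^\kappa\log(1/\delta))$. This inverse theorem is the source of the exact exponent. It rests on the description of invariant measures by circulations on Rauzy graphs, which goes back to Boshernitzan \cite{Bo}. A parity argument, which is a combinatorial form of the quadratic form of a spin structure \cite{Jo}, shows that almost all of the mass must lie on a torus or on homologous cylinders.

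Section~\ref{sec:main} proves the main theorems, and Section~\ref{sec:app} contains the corollaries and some questions. Two auxiliary lemmas are in the Appendix.

\subsection{Definitions and Notation}
From now on $\pi$ is reduced. We write $\PP$ for normalized Lebesgue measure on the simplex $\Delta=\{\lambda\ge0:\sum\lambda_a=1\}$, $\mu$ for Lebesgue measure on $[0,1)$, and $Uf=f\circ T$. We call $\lambda$ \emph{generic} if its coordinates are rationally independent. Then $T$ is minimal and satisfies Keane's condition: the forward orbit of a left endpoint of an $I_a$ never meets an interior endpoint \cite{Ke}.

The word $x|_n$ lists the intervals visited by $x,\dots,T^{n-1}x$, and $P_n(x)$ is its Parikh vector. The interval $[w]=\{x:x|_n=w\}$ is a \emph{cylinder of order $n$}. For generic $\lambda$ there are $(d-1)n+1$ nonempty ones. Since
\[
T^nx-x=\langle P_n(x),\Omega\lambda\rangle ,
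\]
congruent Parikh vectors give equal displacements.

We put $H=\Omega\R^d$ and $e(t)=e^{2\pi it}$, and write $\|\cdot\|_\Z$ for the distance to the integer lattice. The constants $c,C$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\pi$ and on the choices fixed in Section~\ref{sub:towers}.

\section{Weak Mixing and Exceptional Sets}\label{sec:count}

\subsection{Counting large correlations}
Fix $f\in L^2$ with $\|f\|\le1$, numbers $\varepsilon,\delta>0$ and an integer $D\ge1$. An \emph{average of range $r$} is a function $\sum_{0\le n\le r}c_nU^nf$ with $\sum|c_n|\le1$.

\begin{definition}
An integer $k\ge0$ is \emph{cheap} if $k\le D$, or if there are an integer $m\in[2^k,2^{k+1})$ and averages $g,g'$ of range $2^{k-D}$ with
\[
\|g\|\ge\varepsilon,\qquad\|U^mg-g'\|^2<\delta .
\]
\end{definition}

\begin{proposition}\label{prop:count}
If at most $b$ integers $k<L$ are cheap, then for every unit vector $\phi$ the set $\Lambda=\{0\le n<2^L:|\langle U^nf,\phi\rangle|\ge\varepsilon\}$ satisfies
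\[
|\Lambda|\le4^b\,(1+2^{D+2}L)^{4/\delta}.
\]
\end{proposition}

\begin{proof}
For $n\in\Lambda$ choose $\zeta_n$ of modulus one with $\zeta_n\langle U^nf,\phi\rangle\ge\varepsilon$. For nonempty $S\subseteq\Lambda$, let $E(S)$ be the least squared norm of a convex combination of the vectors $\zeta_nU^nf$, $n\in S$. Then $\varepsilon^2\le E(S)\le1$. The \emph{rank} $r(S)=\lfloor4(1-E(S))/\delta\rfloor$ is nondecreasing in $S$ and at most $4/\delta$.

Suppose $S_1,S_2\subseteq S$ have diameter at most $2^{k-D}$, that $m=\min S_2-\min S_1\in[2^k,2^{k+1})$, and that $k$ is not cheap. Shifting the minimizers for $S_1$ and $S_2$ back to the origin gives averages $g'$ and $g$ of range $2^{k-D}$. By the parallelogram law,
\[
E(S)\le\Bigl\|\frac{g'+U^mg}2\Bigr\|^2\le\frac{E(S_1)+E(S_2)}2-\frac\delta4 .
\]
Hence $r(S)>\min(r(S_1),r(S_2))$.

Let $\mathcal N(k,r)$ be the largest size of a set $S\subseteq\Lambda$ of rank at most $r$ that lies in $2^k$ consecutive integers, with $\mathcal N(k,-1)=0$. Always $\mathcal N(k,r)\le2\mathcal N(k-1,r)$. If neither $k-1$ nor $k-2$ is cheap, cut the interval into $2^{D+2}$ equal parts. By the previous paragraph, the pieces of $S$ of rank $r$ have minima within $2^{k-2}$ of one another, so together they lie in $2^{k-1}$ consecutive integers. Therefore
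\[
\mathcal N(k,r)\le\mathcal N(k-1,r)+2^{D+2}\mathcal N(k-1,r-1).
\]
The first recursion is needed at most $2b$ times, and induction on $k$ gives $\mathcal N(L,r)\le4^b(1+2^{D+2}L)^r$.
\end{proof}

\subsection{Constructing exceptional sets}
The passage to a universal set is the diagonal argument of \cite{Fr,PP}.

\begin{lemma}\label{lem:diag}
Suppose $f$ ranges over a countable set with dense span in the mean-zero functions, and $\phi$ over a countable set with dense span in $L^2$. Assume that for all $f,\phi$ and all $\varepsilon,\xi>0$, the set $\{n:|\langle U^nf,\phi\rangle|\ge\varepsilon\}$ has at most $\exp((\log N)^{\gamma+\xi})$ elements in $[0,N]$ for large $N$. Then there is a universal exceptional set as in Theorem~\ref{thm:upper}.
\end{lemma}

\begin{proof}
List these sets, for rational $\varepsilon$, as $\Lambda_1,\Lambda_2,\dots$. Choose $N_1<N_2<\cdots$ so that $\Lambda_1\cup\dots\cup\Lambda_i$ has at most $\exp((\log N)^{\gamma+1/i})$ elements in $[0,N]$ for $N\ge N_i$. Then $J=\bigcup_i(\Lambda_i\cap[N_i,\infty))$ has the required size. Off $J$ all the chosen correlations tend to zero, and density gives the rest.
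\end{proof}

\section{Rauzy--Veech Induction and Cheap Scales}\label{sec:rv}

\subsection{Towers}\label{sub:towers}
We use Rauzy--Veech induction with labelled intervals \cite{Yo}. Fix a loop $\omega$ at $\pi$ that is neat and strongly positive in the sense of \cite[\S4]{AGY}, and whose matrix has all entries at least $2$. Neatness means that two occurrences of $\omega$ in a path cannot overlap. Fix also an integer $n_*\ge2$, to be chosen below.

\emph{Level $i$} is reached when the induction completes $\omega$ for the $(in_*)$-th time, and $\F_i$ is the $\sigma$-algebra generated by the path up to then. At level $i$ the induced map is an exchange, with permutation $\pi$, of intervals $I^i_a$ with lengths $\lambda^i_a$, return times $h^i_a$ and union $I^i$. The intervals $T^tI^i_a$, $0\le t<h^i_a$, are the \emph{floors} of tower $a$. A passage through this tower is a \emph{tile} $a$ of level $i$. We have $h^0=\one$ and $h^i=B_ih^{i-1}$, where $B_i(a,b)$ counts the tiles $b$ of level $i-1$ in the tile $a$ of level $i$. Put $q_i=\max_ah^i_a$.

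We use the following standard facts.
\begin{enumerate}
\item[(R1)] We have $h^i_a\asymp q_i$ and $q_i\ge2q_{i-1}$. A given path up to level $i$ has probability $\prod_a(h^i_a)^{-1}\asymp q_i^{-d}$. Given $\F_i$, the normalized vector $\lambda^i$ has a density comparable to that of $\PP$ \cite{V82,Yo}.
\item[(R2)] For some $\sigma_0>0$ we have $\E[\|B_{i+1}\|^{\sigma_0}\mid\F_i]\le C$ \cite[Theorem 4.7]{AGY}. Hence, almost surely, $q_i\le e^{Ci}$ for large $i$, and $\|B_i\|\le L^C$ for all $i\le2L$ when $L$ is large.
\item[(R3)] We have $B_i\Omega B_i^{\mathsf T}=\Omega$, and $B_i^{\mathsf T}$ is the identity on $\ker\Omega$ \cite[\S7]{Yo}. If $\one\notin H$, some integer vector $z\in\ker\Omega$ has $\langle z,\one\rangle=1$ \cite{V84}.
\item[(R4)] A product of $n\ge1$ consecutive $B_i$, or its transpose, maps the positive cone to a set of Hilbert diameter $O(e^{-cn})$, because each factor contains the positive matrix of $\omega$. Hence every tile of level $i+n$ visits every floor of level $i$ with frequency $\exp(O(e^{-cn}))$ times the length of that floor. In particular $T$ is uniquely ergodic.
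\item[(R5)] Suppose $\operatorname{rank}\Omega\ge4$. For a line $V\subset H$ that misses the origin and is parallel to a vector in the image of the positive cone under the matrix of $\omega$, let $|V|$ be its distance to the origin. If $B^{(n)}$ is the matrix up to the $n$-th completion of $\omega$, then
\[
\sup_V\PP\bigl(|B^{(n)}V|<e^{cn}|V|\bigr)\longrightarrow0 .
\]
This is \cite[Theorem 5.1 and Lemma 3.2]{AF}, together with the positivity of the exponents \cite{F02}.
\end{enumerate}

We need (R5) only when $\one\in H$, and then $\operatorname{rank}\Omega\ge4$. Indeed, if the rank were $2$, then $H$ would be spanned by $\one$ and the first column of $\Omega$, so the rows of $\Omega$ would take only two values. Adjacent rows differ because $\pi$ is reduced. So $\Omega_{ab}$ would depend only on the parities of $a$ and $b$, and $0\le\Omega_{12}=\Omega_{32}\le0$ would give $\Omega=0$.

When $\one\in H$, note that $\log(|B_{i+1}V|/|V|)\ge-\log\|B_{i+1}^{-1}\|$, and that the right side has conditional $L^2$ norm $O(n_*)$. By (R1) and (R5) we can fix $n_*$ so that the left side has conditional mean at least $1$. By (R2), for a small $\sigma>0$ we then have
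\begin{equation}\label{eq:drift}
\E\bigl[|B_{i+1}V|^{-\sigma}\mid\F_i\bigr]\le(1-\sigma/2)|V|^{-\sigma},\qquad\E\bigl[\|B_{i+1}^{-1}\|^\sigma\mid\F_i\bigr]\le C .
\end{equation}
When $\one\notin H$, take $n_*=2$ and $\sigma=1$.

\subsection{Averages along progressions}
For the rest of this section fix a word $u$, and let $f=1_{[u]}-\mu[u]$. Every tile of level $i$ begins with the tile $1$ of level $i-1$. So there is a deterministic $i_0$ such that, for $i\ge i_0$, the function $1_{[u]}$ is constant on the floors of level $i$, with $\F_i$-measurable values. For $i\ge i_0$ and any $x_a\in I^i_a$, put
\[
A_i(\theta)=\max_a\frac1{h^i_a}\Bigl|\sum_{t<h^i_a}f(T^tx_a)e(t\theta)\Bigr| .
\]
Then $A_{i+1}\le A_i\le1$. The large sieve inequality states that
\begin{equation}\label{eq:sieve}
\sum_{\theta\in\Theta}\Bigl|\sum_{t<q}z_te(t\theta)\Bigr|^2\le2q\sum_{t<q}|z_t|^2
\end{equation}
when $\Theta\subset\R/\Z$ is $1/q$-separated. In particular $\sum_{\Theta}A_i(\theta)^2\lesssim1$ when $\Theta$ is $1/q_i$-separated.

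\begin{lemma}\label{lem:contract}
If the path after level $i\ge i_0$ begins with $\omega\omega$, then
\[
A_{i+1}(\theta)\le(1-c\|\theta h^i\|_\Z^2)A_i(\theta).
\]
\end{lemma}

\begin{proof}
Let $h'$ be the heights after the first $\omega$. Each tile obtained after the second $\omega$ contains each of these intermediate tiles $b$ in a non-final position. So it contains two copies of the tile $1$ of level $i$ at distance $h'_b$. We have $|1+e(\theta h'_b)|\le2-c\|\theta h'_b\|_\Z^2$, and $\max_b\|\theta h_b'\|_\Z\gtrsim\|\theta h^i\|_\Z$ because the matrix of $\omega$ is unimodular. This gives the gain, which further induction cannot undo.
\end{proof}

The next lemma shows that the frequencies for which there is no gain carry little mass.

\begin{lemma}\label{lem:trap}
There are finite $\F_i$-measurable variables $W_i\ge0$, $i\ge i_0$, with
\[
\E[W_{i+1}\mid\F_i]\le(1-\sigma/2)W_i+C,
\]
such that for almost every $\lambda$, all small $\rho$ and every $1/q_i$-separated set $\Theta$,
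\[
\sum_{\theta\in\Theta,\ \|\theta h^i\|_\Z<\rho}A_i(\theta)^2\le C\rho^\sigma W_i+\psi(\rho,i).
\]
Here $\psi$ depends on $\lambda$ and $u$, and $\lim_{\rho\to0}\limsup_{i\to\infty}\psi(\rho,i)=0$.
\end{lemma}

\begin{proof}
Suppose first that $\one\notin H$, and put $W_i=0$. With $z$ as in (R3) we have $\langle z,h^i\rangle=1$, so the frequencies in the sum satisfy $\|\theta\|_\Z\lesssim\rho$. Convolve the values of $f$ along a tile with the uniform measure on $n=\lfloor c/\rho\rfloor$ consecutive integers. At these frequencies this multiplies the twisted sum by a factor of modulus at least $1/2$. By \eqref{eq:sieve}, once $q_i\ge n$ the sum is
\[
\lesssim\Bigl\|\frac1n\sum_{t<n}U^tf\Bigr\|_\infty^2+\frac n{q_i},
\]
and unique ergodicity finishes this case.

Now suppose $\one\in H$, so that $h^i\in H$ for all $i$. Fix $\rho_0<1/2$ so small that every integer point within $\rho_0$ of the rational subspace $H$ lies in $H$. Let $\theta\in[0,1)$ and $z_i\in\Z^d$ satisfy $|\theta h^i-z_i|<\rho\le\rho_0$. For $l\le i$ put
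\[
z_l=(B_i\cdots B_{l+1})^{-1}z_i,\qquad y_l=\theta h^l-z_l .
\]
If $|y_l|<\rho_0$ for all $l\le i$, then $z_0\in\Z\one$ and $\|\theta\|_\Z\lesssim\rho/q_i$. There are $O(1)$ such $\theta\in\Theta$. They contribute $O((A_i(0)+\rho)^2)$, which we take as $\psi$; note that $A_i(0)\to0$.

Otherwise let $l\ge1$ be the largest index with $|y_{l-1}|\ge\rho_0$. The coordinates of $y_{l-1}$ cannot all have the same sign, since then $|y_l|\ge|y_{l-1}|$. As the coordinates of $h^{l-1}$ are comparable, $y_{l-1}$ is at distance $\gtrsim1$ from $\R h^{l-1}$. Hence
\begin{equation}\label{eq:entry}
|z_l+\R h^l|\ge c\|B_l^{-1}\|^{-1}.
\end{equation}

Let $Z_l$ be the finite set of $z\in\Z^d\cap H$ that satisfy \eqref{eq:entry} in place of $z_l$, and for which $|\theta h^l-z|<\rho_0$ for some $\theta\in[0,1]$. For $l\ge i_0$, let $A_l'\ge A_l$ be the sum of the two quantities defined like $A_l$ with $1_{[u]}$ and with $1$ in place of $f$. It is $\F_l$-measurable. Let $m_l(z)$ be the supremum of $A_l'(\theta)^2$ over those $\theta$. For $l<i_0$ put $m_l(z)=1$.

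An interval of $\theta$ of length $1/q_l$ is associated with $O(1)$ points $z$. So \eqref{eq:sieve} gives $\sum_{z\in Z_l}m_l(z)\lesssim1$ for $l\ge i_0$. Define
\[
W_i=\sum_{l=1}^i\sum_{z\in Z_l}m_l(z)\,\bigl|B_i\cdots B_{l+1}(z+\R h^l)\bigr|^{-\sigma}.
\]
The bound for $\E[W_{i+1}\mid\F_i]$ follows from \eqref{eq:drift} and \eqref{eq:entry}. Each remaining $\theta$ determines a pair $(l,z_l)$ with $A_i(\theta)^2\le m_l(z_l)$, whose line at level $i$ passes within $\rho$ of the origin. Each pair arises from $O(1)$ elements of $\Theta$. So these frequencies contribute $O(\rho^\sigma W_i)$.
\end{proof}

From now on $L=2^\ell$ runs through the powers of two. Fix $\xi\in(0,1)$ and put
\[
D=\ell^4,\qquad K=\lfloor L^\xi\rfloor,\qquad C_1=3d+11 .
\]
Given $\varepsilon'>0$, we call an integer $o\ge1$ \emph{tame} if, for every $x$,
\begin{equation}\label{eq:tame}
\frac1o\sum_{r<o}\Bigl|\frac1K\sum_{t<K}f(T^{r+to}x)\Bigr|^2\le\varepsilon' .
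\end{equation}

\begin{proposition}\label{prop:tame}
For almost every $\lambda$ and all large $L$ the following hold.
\begin{enumerate}
\item[(a)] Every $o\le2^D$ is tame.
\item[(b)] For each $k\in[D^2,L]$ there is an integer $y\in[\ell^3,D/10]$ such that every $o\in[2^{k-C_1y},2^{k-y}]$ is tame.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: good levels.} Call a level $i\ge i_0$ \emph{good} if $W_i\le W_*$ and the path after level $i$ begins with $\omega\omega$. Put $\widetilde W_i=W_i+C_2$. If first $C_2$ and then $W_*$ are large, there is $\alpha<1$ with
\[
\E\bigl[\widetilde W_{i+1}1_{\{i\text{ is not good}\}}\mid\F_i\bigr]\le\alpha\widetilde W_i .
\]
For $W_i>W_*$ this follows from Lemma~\ref{lem:trap}. For $W_i\le W_*$ we use in addition that $i$ is good with conditional probability bounded below. Also $\E[\widetilde W_{i'}\mid\F_i]\lesssim\widetilde W_i$ for all $i'\ge i$.

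Call an interval of levels $[l,l+G)$, $l\ge i_0$, \emph{defective} if it contains no good level or if $q_{l+G}>e^{C_3G}q_l$. Take $C_3$ large. By successive conditioning and (R2), the probability, given $\F_{i_0}$, that $r$ prescribed disjoint intervals of length $G$ are all defective is at most
\begin{equation}\label{eq:defect}
\widetilde W_{i_0}\,(Ce^{-cG})^{r}.
\end{equation}
Here we used that at least half of them are defective for the same reason.

\emph{Step 2: a criterion for tameness.} Let $o\le q_i\le q_{i'}$, and put $S_l=\sum_{\theta\in\frac1o\Z/\Z}A_l(\theta)^2$. By Parseval's identity, the left side of \eqref{eq:tame} is
\[
\sum_{\theta\in\frac1o\Z/\Z}\Bigl|\frac1{Ko}\sum_{t<Ko}f(T^tx)e(t\theta)\Bigr|^2 .
\]
Split the orbit segment into complete tiles of level $i'$ and two partial ones, and apply \eqref{eq:sieve} to the latter. The expression is $\lesssim S_{i'}+(q_{i'}/Ko)^2$.

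Given $\varepsilon''>0$, choose $\rho$ and then $i_1>i_0$ so that the bound in Lemma~\ref{lem:trap} is at most $\varepsilon''$ at all good levels $l\ge i_1$. At a good level $l\ge i\ge i_1$, Lemma~\ref{lem:contract} gives
\[
S_{l+1}-\varepsilon''\le(1-c\rho^2)(S_l-\varepsilon'').
\]
Since $S_i\lesssim1$ and $S_l$ is nonincreasing, there is $n=n(\lambda,u,\varepsilon')$ with the following property. For large $L$, the integer $o$ is tame whenever $i\ge i_1$, the range $[i,i')$ contains $n$ good levels, and $q_{i'}\le K^{2/3}o$.

Put $G=\lfloor\log K/(2C_3(n+1))\rfloor$, and let $i\ge i_1$ be least with $q_i\ge o$. It follows that $o$ is tame unless one of the $n+1$ consecutive intervals of length $G$ starting at level $i-1$ is defective.

\emph{Step 3: Borel--Cantelli.} It suffices to treat each value of $n$ separately, so we may regard $n$ as fixed. Then $e^{-cG}\le L^{-c'}$ for large $L$, with $c'=c'(n,\xi)>0$. Failure of (a) requires a defective interval below level $i_1+2D$. By \eqref{eq:defect}, a defective interval below level $3D$ occurs for only finitely many $L$.

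For (b), take $y=(2C_1)^t\ell^3$ for $t=1,\dots,r$, where $r$ is a constant. By (R2), consecutive ranges $[2^{k-C_1y},2^{k-y}]$ are separated by $\gtrsim\ell^2$ levels, while $(n+1)G=O(\ell)$. If all $r$ choices fail, there are $r$ disjoint defective intervals among some $D$ consecutive levels below $2L$. This has conditional probability at most $2LD^r\widetilde W_{i_0}(CL^{-c'})^r$, which is summable over $L$ when $r$ is large.
\end{proof}

\subsection{From cheap scales to constant displacement}
Let $\eta>0$ be a small constant, depending only on $d$, which will be fixed in Section~\ref{sec:graphs}.

\begin{definition}\label{def:coh}
A generic $\lambda$ is \emph{$(M,\delta)$-coherent} if there are positive integers $m\in[M,2M)$ and $n_0,n_1\le M/2$, and a map $v$ from words of length $n_0$ to $\Z^d$, such that:
\begin{enumerate}
\item[(i)] $\mu\{x:P_m(x)\not\equiv v(x|_{n_0})\}\le\delta$;
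\item[(ii)] every cylinder of order $n_1$ has length at most $\eta^2/n_0$, and every orbit segment of length $M$ meets each $I_a$ and visits the cylinders of order $n_1$ with frequencies within $\eta$ of their lengths, in $\ell^1$ norm.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cheap}
Fix $u$, $\varepsilon$ and $\xi$. For almost every $\lambda$ and all large $L$, if $\delta\ge1/L$ and $k\in[D^2,L]$ is cheap, then $\lambda$ is $(2^k,\delta L^{5\xi})$-coherent.
\end{proposition}

\begin{proof}
Let $m,g,g'$ witness that $k$ is cheap. Let $y$ be given by Proposition~\ref{prop:tame}, with $\varepsilon'$ a small multiple of $\varepsilon^2$. Note that $2^y$ exceeds any fixed power of $L$. Put
\[
n_0=\lfloor2^{k-y/2}\rfloor,\qquad n_1=\lfloor2^{k-y/4}\rfloor .
\]

\emph{Step 1: condition} (ii). A backward orbit segment of length $2q_{i+1}$ of a discontinuity meets every floor of level $i$, and its points are endpoints of cylinders of order $2q_{i+1}$. Floors have length $\lesssim1/q_i$. By (R2), cylinders of order $n\le2^L$ therefore have length at most $L^C/n$. This gives the first part of (ii).

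For the second part, choose $i$ with $Ln_1\le q_i\le L^Cn_1$. Apart from the top $n_1$ floors of each tower, every floor of level $i$ lies in one cylinder of order $n_1$. Now apply (R4) with a large constant $n$; the tiles of level $i+n$ have length $o(2^k)$.

\emph{Step 2: a flat level.} Let $\omega_{\rm top}$ be the shortest loop at $\pi$ in which the last interval $I_d$ always wins. Call level $j$ \emph{flat} if the path after it begins with $\omega_{\rm top}^{N_0}\omega$, where $N_0$ is a large constant. This event lies in $\F_{j+1}$ and has conditional probability bounded below. So almost surely, for large $L$, any $\ell^{3/2}$ consecutive levels below $2L$ include a flat one. By (R2) there is thus a flat level $j$ with
\[
2^{k-2y}\le q_j\le2^{k-y}.
\]
The loop $\omega_{\rm top}^{N_0}$ appends $N_0$ tiles $d$ of level $j$ to at least one other tile, and $\omega$ then places the resulting tile in every new tile. Hence there is an integer $N'\asymp q_j$, $N'\ge q_j$, with the following property. In every orbit segment of length $N'$, at least two thirds of the points lie in a tile $d$ of level $j$ that is followed by two more tiles $d$. Call such points \emph{deep}.

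Put $h=h^j_d$. Let $\tilde f:\Z/h\to\R$ list the values of $f$ on the floors of tower $d$. If $g=\sum c_nU^nf$, put $\tilde g=\sum c_n\tilde f(\cdot+n)$. We use the normalized $\ell^2$ norm on $\Z/h$. The range of $g$ is $o(q_{j-1})$, so $g$ is constant on all but a fraction $o(1)$ of the floors of level $j-1$, and agrees there with $\tilde g$. By (R4), $\|\tilde g\|\ge c_1\varepsilon$ for a constant $c_1>0$. We take $\varepsilon'=(c_1\varepsilon/2)^2$.

\emph{Step 3: offsets are detected.} Suppose $w\in\Z^d\setminus\K$, that $|w|\lesssim2^{2y}$, and that $o=\langle w,h^j\rangle$ satisfies $|o|<h$. We claim that
\begin{equation}\label{eq:detect}
\|\tilde g(\cdot+o)-\tilde g\|\ge c_1\varepsilon/(2K^2).
\end{equation}
By Dirichlet's theorem there are integers $1\le p\le K$ and $p'$ such that $o'=po-p'h$ has $|o'|\le h/K$. Then $o'=\langle w',h^j\rangle$, where $w'=pw-p'e_d$ and $|w'|\le2^{3y}$.

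If $w'\notin\ker\Omega$, then $|o'|\ge2^{k-C_1y}$ by Lemma~\ref{lem:dioph}. So $|o'|$ is tame by Proposition~\ref{prop:tame}(b).

If $w'\in\ker\Omega$, then $o'=\langle w',\one\rangle$ by (R3), so $|o'|\le2^D$. We check that $o'\ne0$. We have $p\,\Omega w=p'\,\Omega e_d$, and $\Omega e_d$ has an entry $1$, so $p$ divides $p'$. If $o'=0$, then $h$ divides $o$, so $o=p'=0$ and $w\in\K$, which is excluded. Thus $|o'|$ is tame by Proposition~\ref{prop:tame}(a).

In both cases apply \eqref{eq:tame} inside two consecutive tiles $d$, which is possible because $K|o'|\le h$, and average over the starting point. This gives $\|K^{-1}\sum_{t<K}\tilde f(\cdot+t|o'|)\|\le c_1\varepsilon/2$. The same bound holds for $\tilde g$, which is an average of translates of $\tilde f$. Hence
\[
c_1\varepsilon/2\le\Bigl\|\tilde g-\frac1K\sum_{t<K}\tilde g(\cdot+t|o'|)\Bigr\|\le K\|\tilde g(\cdot+o')-\tilde g\|\le K^2\|\tilde g(\cdot+o)-\tilde g\| .
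\]

\emph{Step 4: condition} (i). Choose $x$ according to $\mu$, and then $x'$ uniformly in the cylinder of order $n_0$ containing $x$. For $t\le2N'$ we have $g'(T^tx)=g'(T^tx')$. Therefore
\begin{equation}\label{eq:match}
\E\sum_{t<2N'}\bigl|g(T^{m+t}x)-g(T^{m+t}x')\bigr|^2\le8N'\delta .
\end{equation}
By Step 1, $|x-x'|\le L^C/n_0$. Discard the event that $x$ and $x'$ lie in different floors of level $j$. Discard also the event that, for some $t\le N'$, the point $T^{m+t}x$ is within $L^C/n_0$ of an endpoint of an interval $T(I_a)$. Together these have probability $\lesssim L^C2^{-y/2}$.

Suppose $P_m(x)\not\equiv P_m(x')$. Then $P_{m+t}(x)\not\equiv P_{m+t}(x')$ for all $t\le N'$. Indeed, at the first time of congruence the two points would be at distance $|x-x'|$ and in different intervals $T(I_a)$.

For at least $N'/3$ values of $t<N'$, both $T^{m+t}x$ and $T^{m+t}x'$ are deep. Fix such a $t$, and let $r$ and $r'$ be the heights of these points in tower $d$. For each of the two orbits, count the tiles of level $j$ from the initial one up to, but excluding, the current one. Let $w\in\Z^d$ be the difference of the two counts. Then $|w|\lesssim2^{2y}$ and $\langle w,h^j\rangle=r'-r$. If $w$ were in $\K$, then $r=r'$, and $P_{m+t}(x)-P_{m+t}(x')=w$ by (R3), a contradiction. So \eqref{eq:detect} applies with $o=r'-r$.

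The $h$ terms of the sum in \eqref{eq:match} that start at $t$ therefore add up to $\gtrsim h\varepsilon^2K^{-4}$. Summing over these $t$ counts each term at most $h$ times, so the whole sum is $\gtrsim N'\varepsilon^2K^{-4}$. We conclude that $P_m(x)\not\equiv P_m(x')$ has probability
\[
\lesssim\delta K^4\varepsilon^{-2}+L^C2^{-y/2},
\]
which is at most $\delta L^{5\xi}$ for large $L$. Letting $v$ pick a most likely congruence class on each cylinder gives (i).
\end{proof}

\section{Rauzy Graphs and Coherent Maps}\label{sec:graphs}

This section proves the following estimate. Recall that $\kappa=d-\nu$. Since $\nu\le1+\dim\K\le d-1$, we have $\kappa\ge1$.

\begin{proposition}\label{prop:measure}
If $\eta$ is small enough and $1/M\le\delta\le\eta$, then the $(M,\delta)$-coherent $\lambda$ lie in a set of measure $O(\delta^\kappa\log(1/\delta))$.
\end{proposition}

\subsection{Circulations}
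The \emph{Rauzy graph} of order $n$ of a generic $\lambda$ has as vertices the words of length $n-1$ that occur in its orbits, and as edges the words of length $n$. Each edge leads from its prefix to its suffix. A \emph{circulation} is a real function on the edges with equal inflow and outflow at each vertex. The lengths of the cylinders form a positive circulation.

\begin{lemma}\label{lem:circ}
The map sending a circulation $\varphi$ to the vector $\lambda'_a=\sum_{w_1=a}\varphi(w)$ is a linear isomorphism onto $\R^d$, under which integer circulations correspond to $\Z^d$. If $\varphi\ge0$, then the cylinder $[w]$ of $T_{\lambda'}$ has length $\varphi(w)$ for every edge $w$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$, and lay out intervals $J_w$ of length $\varphi(w)$ in lexicographic order. Their images under $T_{\lambda'}$ are ordered first by $\pi(w_1)$ and then lexicographically. This order does not depend on $\varphi$. Looking at the original $\lambda$, we see that in this order the suffixes of the words are nondecreasing. The images of the $J_w$ with a given suffix $p$ therefore form an interval. By the circulation condition it coincides with the union of the $J_w$ with prefix $p$. Iterating, we get $J_w=[w]$.

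So the linear map is injective on the open cone of positive circulations, hence injective. The graph is connected and has $d-1$ more edges than vertices, so the circulations form a space of dimension $d$. Integer vectors $\lambda'$ in the image of the cone have cylinders of integer length, and they generate $\Z^d$. This gives the statement on lattices.
\end{proof}

We identify circulations with vectors in this way. The generic $\lambda\in\Delta$ with a given Rauzy graph are thus the generic points of a polytope, which we call a \emph{chamber}. Its vertices are the vectors $\cc/q(\cc)$, where $\cc$ is a simple directed cycle and $q(\cc)\le dn$ is its length. Triangulate each chamber using its vertices. On each simplex we have
\begin{equation}\label{eq:bary}
\lambda=\sum_{i=1}^d\alpha_i\,\cc_i/q(\cc_i),
\end{equation}
where the $\cc_i$ are independent simple cycles and $(\alpha_i)$ is uniformly distributed on $\Delta$. Each edge lies on some $\cc_i$, so each cylinder has length at least $\min_i\alpha_i/(dn)$. This recovers an estimate of the type found in \cite{Bo,V87}:
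\begin{equation}\label{eq:short}
\PP(\text{some cylinder of order $n$ has length at most }s)\lesssim ns .
\end{equation}

\subsection{Two periodic orbits}
Take two periodic orbits of one map $T_{\lambda'}$, with Parikh vectors $\cc,\cc'$ and periods $q,q'\le Q$. Assume that each meets every $I_a$. Replace the points of the first orbit by \emph{red cells} of length $1/(2q)$ and those of the second by \emph{blue cells} of length $1/(2q')$, keeping their order. This gives the exchange $S$ of $[0,1)$ with permutation $\pi$ and lengths $\cc/(2q)+\cc'/(2q')$. For this map put
\begin{align*}
\chi(s)&=\mu\{x<1-s:\ x\text{ and }x+s\text{ have different colours}\},\\
\rho_m(s)&=\mu\{x<1-s:\ P_m(x)\not\equiv P_m(x+s)\}.
\end{align*}
Then $\chi(s)\le2Qs$. Also $\rho_{pm}(s)\le p\rho_m(s)$, because congruent segments have equal displacements and $S$ preserves $\mu$.

\begin{lemma}\label{lem:colour}
There is an absolute constant $C_0$ with the following property. Suppose $\cc\not\equiv\cc'$, $m\ge C_0Q$ and $\rho_m(s)\le1/10<\chi(s)$. Then $\chi(s')>1/10$ for some $s'\le s/2$.
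\end{lemma}

\begin{proof}
There are a red point $x$ and a blue point $x'$ at distance $s$ with $P_m(x)\equiv P_m(x')$. The points $S^mx$ and $S^mx'$ are also at distance $s$. Put
\[
\Phi(z)=\#\{0\le t<m:S^tx<z\}-\#\{0\le t<m:S^tx'<z\}.
\]
Then $\Phi(0)=\Phi(1)=0$. Across a red cell $\Phi$ increases by $m/q+O(1)$, and across a blue cell it decreases by $m/q'+O(1)$.

If $z\in I_a$ and $p\in I_b$, then $1_{Sp<Sz}-1_{p<z}=\Omega_{ab}$. Sum this along the two orbit segments and use $\Omega P_m(x)=\Omega P_m(x')$. We get
\[
\Phi(Sz)-\Phi(z)=(1_{x<Sz}-1_{x'<Sz})-(1_{S^mx<Sz}-1_{S^mx'<Sz}).
\]
Each of the two brackets is nonzero for at most $2Qs+1$ left endpoints $Sz$ of cells, and $Qs>1/20$. So $\Phi$ oscillates by $O(Qs)$ on the left endpoints of the red cells, and likewise on those of the blue cells.

The colours do not alternate cyclically. If they did, then $q=q'$, and the number of red cells minus the number of blue cells to the left of a cell would depend only on its colour. For a cell in $I_a$, the map $S$ changes this number by $(\Omega(\cc-\cc'))_a$. We would get $\cc\equiv\cc'$.

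So two cyclically consecutive cells have the same colour, say red. The jump of $\Phi$ across any red cell is then $O(Qs)$. Some red cell is followed cyclically by a blue one, so $\Phi=O(Qs)$ at all endpoints of cells. If $I$ is an interval made of cells, it contains at most $2Q|I|$ of them, and hence
\[
|\mu(I\cap\text{red})-\mu(I\cap\text{blue})|\lesssim(s+|I|)/C_0 .
\]
For a single cell this says that its length is $O(s/C_0)$. So the same bound holds for every interval $I$. If $C_0$ is large, each colour fills at least a third of every interval of length $s/2$. The mean of $\chi$ over $[0,s/2]$ is then at least $1/6$.
\end{proof}

Now fix an $(M,\delta)$-coherent $\lambda$, with $m,n_0,n_1,v$ as in Definition~\ref{def:coh}, and take its Rauzy graph of order $4M$. A word of length $m$ is \emph{bad} if its Parikh vector is not congruent to the value of $v$ on its first $n_0$ letters. For a periodic word $\cc$, let $\beta(\cc)$ be the proportion of bad words among its windows of length $m$. By Lemma~\ref{lem:circ}, the measure of the bad cylinders is linear in the circulation. In the coordinates \eqref{eq:bary}, condition (i) therefore reads
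\begin{equation}\label{eq:linear}
\sum_i\alpha_i\,\beta(\cc_i)\le\delta .
\end{equation}

\begin{lemma}\label{lem:two}
For every $C_*$, the following holds if $\eta$ is small enough. Let $\lambda'$ be a nonnegative circulation. If two periodic orbits of $T_{\lambda'}$ have periods at most $C_*M$ and satisfy $\beta\le C_*\eta$, then they are congruent.
\end{lemma}

\begin{proof}
Suppose they are not. All their windows of length $4M$ occur for $\lambda$, so by (ii) each orbit meets every $I_a$, and we may form $S$. Put $s_0=\eta/n_0$. The map $S$ has at most $dn_0$ cylinders of order $n_0$. Hence $\rho_m(s)\le(2C_*+d)\eta$ for $s\le s_0$. With $p=\lceil C_0C_*\rceil$ and $\eta$ small, we get $\rho_{pm}(s)\le1/10$ for all $s\le s_0$.

Average (ii) over the windows of each orbit. It shows that twice the red measures, and twice the blue measures, of the cylinders of order $n_1$ of $S$ are within $\eta$ in $\ell^1$ of the corresponding lengths for $\lambda$. Outside a set of measure $O(\eta)$, these cylinders are therefore at least $45\%$ red, at least $45\%$ blue, and of length at most $2\eta s_0$. So for $90\%$ of the points $x$, each colour fills at least $40\%$ of $[x,x+s_0]$. Hence $\chi(s)>1/10$ for some $s\le s_0$.

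Lemma~\ref{lem:colour}, applied with $pm$, now gives arbitrarily small $s$ with $\chi(s)>1/10$. This contradicts $\chi(s)\le2Qs$.
\end{proof}

\subsection{The cycles with few bad windows}

\begin{lemma}\label{lem:dim}
If $\eta$ is small enough, at most $\nu+1$ linearly independent simple cycles satisfy $\beta\le\eta$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of at most $d$ independent simple cycles with $\beta\le\eta$, and let $\lambda^0$ be their sum. Let $X$ be the space of circulations supported on $\Gamma$. We show that $\dim X\le\nu+1$.

An edge of $\Gamma$ is a word of length $4M$ in one of these periodic words, whose period is at most $4dM$. So among its more than $2M$ windows of length $m$, at most $8d\eta M$ are bad. Averaging over edges, every periodic word carried by $\Gamma$ has $\beta\le4d\eta$. Lemma~\ref{lem:two}, with $C_*=12d^2$, gives:
\begin{enumerate}
\item[$(*)$] if $\lambda'\in X$ is a nonnegative circulation, then all periodic orbits of $T_{\lambda'}$ of period at most $12d^2M$ are congruent.
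\end{enumerate}

\emph{First, $\dim(X\cap\K)\le\nu-1$.} For small $z\in X\cap\K$, the circulation $\lambda'=\lambda^0+z$ is nonnegative. The translations $\Omega\lambda'=\Omega\lambda^0$ are integers, and the total length is at most $4d^2M$. So every orbit of $T_{\lambda'}$ is periodic with period at most $4d^2M$, and $\lambda'$ is a linear combination of their Parikh vectors. By $(*)$ and the definition of $\nu$, these span a space of dimension at most $\nu$. Only finitely many such spaces can occur, so one of them contains $\lambda^0+(X\cap\K)$. Since $\lambda^0\notin\K$, the claim follows.

\emph{Second, $\dim X/(X\cap\K)\le2$.} For an integer vector $\lambda'\ge0$, the map $T_{\lambda'}$ permutes $\sum\lambda'_a$ unit intervals. Computing the sign of this permutation from its inversions, we find that its number of cycles is congruent modulo $2$ to
\[
\mathcal Q(\lambda')=\sum_a(\lambda'_a)^2+\sum_{a<b}\Omega_{ab}\lambda'_a\lambda'_b .
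\]
Put $\mathcal Z=X\cap\Z^d$ and write $\mathcal Z=(\mathcal Z\cap\K)\oplus\mathcal Z'$. Suppose $\mathcal Z'$ has rank at least $3$. A quadratic form over $\mathbb F_2$ in three or more variables has a nontrivial zero. So there is $z\in\mathcal Z'\setminus2\mathcal Z'$ with $\mathcal Q(z)$ even.

The edges on which $z$ is odd form a subgraph with even degrees. An Eulerian orientation of it gives a circulation with values in $\{0,\pm1\}$ that equals $z$ modulo $2\mathcal Z$. Adding $2\lambda^0$ gives a nonnegative $\lambda'\in z+2\mathcal Z$ of total length at most $12d^2M$. The permutation $T_{\lambda'}$ has an even number of cycles. Their Parikh vectors lie in $\mathcal Z$, add up to $\lambda'$, and are congruent by $(*)$. Thus $z\in2\mathcal Z+(\mathcal Z\cap\K)$, a contradiction.
\end{proof}

The case of equality corresponds to a torus with holes. The next lemma says that some hole must then be short.

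\begin{lemma}\label{lem:hole}
Let $\eta$ be small enough and $1/M\le\beta_0\le2\eta$. Suppose $\nu+1$ independent simple cycles satisfy $\beta\le\min(\beta_0,\eta)$. Then every generic point of the chamber has a cylinder of order $n_2=\lceil9d^2\beta_0M\rceil$ and of length at most $1/M$.
\end{lemma}

\begin{proof}
We may assume $n_2\le M/2$. Let $\lambda^0$ be the sum of these cycles, and label the unit intervals permuted by $T_{\lambda^0}$ by consecutive integers. At most $4d^2\beta_0M$ of them begin with a bad word.

If the cycles were vertex-disjoint, they would all be periodic orbits of $T_{\lambda^0}$. By Lemma~\ref{lem:two} they would be congruent, against the definition of $\nu$. So some vertex has two outgoing edges in their union. Hence there are adjacent unit intervals whose itineraries agree for exactly $4M-1$ letters, and then continue with sequences $Y$ and $Y'$. Applying $T_{\lambda^0}$, we get for each $0\le t<4M$ an adjacent pair $x_t,x_t+1$ whose itineraries agree for exactly $t$ letters and then continue with $Y$ and $Y'$.

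Now let $T$ be any generic map in the chamber. For $t<2M$, consider the gap between its two cylinders of order $4M$ named by the itineraries of $x_t$ and $x_t+1$. These $2M$ gaps are disjoint, since cylinders lie in lexicographic order for both maps. One of them has length at most $1/(2M)$. Applying $T^t$ to points just on its two sides, we get two points within $1/M$ of each other whose itineraries begin with $2M$ letters of $Y$ and of $Y'$.

Suppose all cylinders of order $n_2$ of $T$ are longer than $1/M$. Then these two points lie in adjacent cylinders of order $n_2$. Their first letters differ, so the common endpoint $z$ is an interior endpoint of some $I_a$. Thus $Y$ and $Y'$ follow the orbits of $z^-$ and $z^+$ for $n_2$ steps. By Lemma~\ref{lem:rejoin}, their prefixes of length $t$ are incongruent for every $1\le t\le n_2$.

For these $t$, the intervals $x_{m-t}$ and $x_{m-t}+1$ share their first $n_0$ letters and have incongruent vectors $P_m$. So one of the two begins with a bad word. This gives at least $n_2/2>4d^2\beta_0M$ such intervals, a contradiction.
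\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:measure}]
Fix $\eta$ as required above. Let $\lambda$ be coherent, and number the cycles in \eqref{eq:bary} so that $\beta(\cc_1)\le\dots\le\beta(\cc_d)$. By Lemma~\ref{lem:dim} and \eqref{eq:linear}, we have $\alpha_i\le\delta/\eta$ for the $\kappa-1$ indices $i\ge\nu+2$.

If $\beta(\cc_{\nu+1})>\eta$, then $\kappa$ of the coordinates $\alpha_i$ are at most $\delta/\eta$. The points with this property form a proportion $O(\delta^\kappa)$ of every simplex.

Otherwise let $\beta_0$ be the least power of two with $\beta_0\ge\max(\beta(\cc_{\nu+1}),\delta)$. Then $\alpha_{\nu+1}\le2\delta/\beta_0$. The points having $\kappa-1$ coordinates at most $\delta/\eta$, and one more at most $2\delta/\beta_0$, form a proportion $O(\delta^\kappa/\beta_0)$ of every simplex. Moreover, the whole chamber satisfies the conclusion of Lemma~\ref{lem:hole}. By \eqref{eq:short}, the chambers that do so have total measure $O(\beta_0)$.

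None of these sets depends on $m,n_0,n_1$ or $v$. Summing over the $O(\log(1/\delta))$ values of $\beta_0$ completes the proof.
\end{proof}

\section{Construction of Exceptional Sets: Proof of Main Theorems}\label{sec:main}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a word $u$ and rational numbers $\varepsilon>0$ and $0<\xi<\gamma/5$. Let $L=2^\ell$, $D=\ell^4$ and $\delta=L^{-\gamma}$. Note that $1-\kappa\gamma=\gamma$.

By Proposition~\ref{prop:measure}, the number of $k\in[D^2,L]$ for which $\lambda$ is $(2^k,\delta L^{5\xi})$-coherent is bounded by a random variable of mean
\[
\lesssim L\,(\delta L^{5\xi})^\kappa\log L=L^{\gamma+5\kappa\xi}\log L .
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely this number is at most $L^{\gamma+6\kappa\xi}$ for all large $L$. By Proposition~\ref{prop:cheap}, at most $D^2+L^{\gamma+6\kappa\xi}$ integers $k<L$ are cheap for $f=1_{[u]}-\mu[u]$. Proposition~\ref{prop:count} now gives, for every unit vector $\phi$,
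\[
\bigl|\{n<2^L:|\langle U^nf,\phi\rangle|\ge\varepsilon\}\bigr|\le\exp\bigl(CL^{\gamma+6\kappa\xi}\bigr).
\]
Given $N$, take $L$ to be the least power of two with $2^L>N$, so that $L\asymp\log N$. The functions $f$ have dense span in the mean-zero functions, and $\xi$ is arbitrarily small. So Lemma~\ref{lem:diag} applies.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cc_1,\dots,\cc_\nu$ be as in the definition of $\nu$. Being congruent, they have a common period $q$. If $\lambda'$ is a convex combination of the $\cc_a/q$, then every orbit of $T_{\lambda'}$ follows one of these $\nu$ periodic itineraries. Let $E_\delta$ be the $\delta$-neighbourhood in $\Delta$ of the set of such $\lambda'$. That set has dimension $\nu-1$, so $\PP(E_\delta)\gtrsim\delta^\kappa$.

Suppose the normalized $\lambda^i$ lies in $E_{2\delta}$. Outside a proportion $O(\delta)$ of $I^i$, each point follows one of these itineraries for $q$ steps of the induced map, and returns to the interval $I^i_b$ in which it started. The time taken is $t_i=\langle\cc_a,h^i\rangle$, which does not depend on $a$ by (R3). Moving up the towers, whose heights are comparable, we obtain
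\begin{equation}\label{eq:rigid}
\mu\{x:|T^{t_i}x-x|>2^{-i}\}\lesssim\delta .
\end{equation}

Let $L$ be a large power of two, $\delta=L^{-\gamma}$ and $n=\lceil C\log L\rceil$. By (R4), the path from level $i$ to level $i+n$ determines the normalized $\lambda^i$ to within $\delta$. Call $i$ \emph{successful} if this path is compatible with some point of $E_\delta$. This event lies in $\F_{i+n}$, has conditional probability $\gtrsim\delta^\kappa$ given $\F_i$, and implies \eqref{eq:rigid}.

Consider the multiples $i$ of $n$ in $[L,2L)$. The number of successful ones dominates a binomial variable of mean $\gtrsim L\delta^\kappa/\log L=L^\gamma/\log L$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely there are at least $r=\lfloor cL^\gamma/\log L\rfloor$ of them for all large $L$.

Choose $r$ of these levels, and let $R_L$ be the set of nonempty subset sums of the corresponding $t_i$. Each $t_i$ is more than twice the previous one, so $|R_L|=2^r-1$. By (R2), $R_L\subseteq[1,e^{CL}]$. For $t\in R_L$, the bound \eqref{eq:rigid} and the invariance of $\mu$ give
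\[
\mu\{x:|T^tx-x|>2^{1-L}\}\lesssim r\delta\lesssim1/\log L .
\]
So $R=\bigcup_LR_L$ is a rigidity sequence. Taking the largest $L$ with $e^{CL}\le N$ gives the stated growth. Finally, $\mu(A\cap T^{-n}A)\to\mu(A)\ne\mu(A)^2$ along $R$, so an exceptional set for $(A,A)$ omits only finitely many elements of $R$.
\end{proof}

\section{Applications and Related Problems}\label{sec:app}

\subsection{Values of the exponent}
We have $1\le\nu\le1+\dim\K$. If $\operatorname{rank}\Omega\ge4$, then $\dim\K\le d-4$. If the rank is $2$, we saw in Section~\ref{sub:towers} that $\one\notin H$, so $\dim\K=d-3$. In both cases $1/d\le\gamma\le1/3$.

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
The order-reversing permutation is reduced for $d\ge3$. Its matrix $\Omega$ is invertible for even $d$. For odd $d$ the kernel is spanned by $(1,-1,\dots,-1,1)$, which is not orthogonal to $\one$. So in all cases of the corollary $\K=0$, $\nu=1$ and $\gamma=1/d$. Every rigidity sequence is contained in $J$ up to a finite set, so Theorems~\ref{thm:upper} and~\ref{thm:lower} give both assertions.
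\end{proof}

The correction $\nu$ does occur. For $(\pi(1),\dots,\pi(6))=(3,6,5,2,1,4)$, the space $\K$ is spanned by $(1,-1,1,-1,1,-1)$. This is the difference of the Parikh vectors of the two cycles of $T_\one$. So $\nu=2$ and $\gamma=1/5$.

\subsection{Ergodic averages along sequences}

\begin{proof}[Proof of Corollary~\ref{cor:erg}]
Let $\rho<1/\gamma$ and let $f$ have mean zero. By Theorem~\ref{thm:upper},
\[
|J\cap[0,n_K]|\le\exp\bigl((\log K)^{\rho\gamma+o(1)}\bigr)=K^{o(1)}.
\]
So for all but $o(K^2)$ pairs $k<k'\le K$, the difference $n_{k'}-n_k$ is large and lies outside $J$, which makes $\langle U^{n_{k'}-n_k}f,f\rangle$ small. Expanding the square of the norm of the average gives the convergence. If $\rho>1/\gamma$, the increasing enumeration of the set $R$ in Theorem~\ref{thm:lower} satisfies the growth condition, and its averages converge to $f$.
\end{proof}

\subsection{Additional Questions}
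\begin{enumerate}
\item We determine $\log|J\cap[0,N]|$ only up to a factor $(\log N)^{o(1)}$. Is the true factor a power of $\log\log N$?
\item Does the same law hold for typical translation flows, with $d$ the complex dimension of the stratum and $\nu$ the maximal number of homologous cylinders?
\item For a fixed translation surface, such as the unfolding of a rational polygon, is the size of the exceptional set in almost every direction determined by the orbit closure?
\end{enumerate}

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{lem:rejoin}
Let $\lambda\in\Delta$ be generic and let $z$ be the common endpoint of $I_a$ and $I_{a+1}$. Then the one-sided limits satisfy $T^t(z^-)\ne T^t(z^+)$ for every $t\ge1$.
\end{lemma}

\begin{proof}
Let $t$ be the first time of equality. If $t=1$, then $\pi(a+1)=\pi(a)+1$. If $t\ge2$, the points $T^{t-1}(z^\pm)$ are different and have the same image. So $T^{t-1}(z^+)$ is a left endpoint and $T^{t-1}(z^-)$ is a right endpoint of an interval $I_b$. Keane's condition forces $t=2$, $T(z^+)=0$ and $T(z^-)=1$. Then $\pi(a+1)=1$, $\pi(a)=d$ and $\pi(1)=\pi(d)+1$. Both cases are excluded because $\pi$ is reduced.
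\end{proof}

\begin{lemma}\label{lem:dioph}
There is $C_4$ such that, for almost every $\lambda$ and all large powers of two $L$, the following holds. If $Y\ge L$ is a power of two, $Y^{C_4}\le q_j\le2^L$, and $w\in\Z^d\setminus\ker\Omega$ has $|w|\le Y$, then
\[
|\langle w,h^j\rangle|\ge q_jY^{-d-3}.
\]
\end{lemma}

\begin{proof}
We use the invertible extension of the induction \cite{V82,Yo}. A \emph{suspension vector} $\tau$ has positive proper partial sums in the order of the intervals, and negative ones in the order of their images. Start from the integer suspension vector $\tau^0_a=\pi(a)-a$. The vectors $\tau^j=(B_j^{\mathsf T})^{-1}\tau^{j-1}$ are again integer suspension vectors, and $\hat h^j=-\Omega\tau^j$ satisfies $\hat h^j=B_j\hat h^{j-1}$ and $|\hat h^j|\asymp q_j$.

The coordinate $\hat h^j_a$ is the sum of the absolute values of the two partial sums that precede $a$. No letter is last in both orders, so $|\tau^j|\lesssim q_j$. A suspension vector determines the preceding steps of the induction, and the heights increase at every step. Hence different pairs consisting of a level $j$ and a path up to that level give different vectors $\tau^j$.

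Fix $w$ and $Q\ge Y^{d+3}$. We have $\langle w,\hat h^j\rangle=\langle\Omega w,\tau^j\rangle$, and $\Omega w$ is a nonzero integer vector. There are $O(Q^dY^{-d-3})$ integer vectors $\tau$ with $|\tau|\lesssim Q$ and $|\langle\Omega w,\tau\rangle|\lesssim QY^{-d-3}$. So by (R1), the probability that some level has $q_j\in[Q,2Q)$ and
\begin{equation}\label{eq:small}
|\langle w,\hat h^j\rangle|\lesssim q_jY^{-d-3}
\end{equation}
is $O(Y^{-d-3})$. Summing over $w$, over powers of two $Q\le2^L$ and over $Y\ge L$ gives $O(L^{-2})$. Thus almost surely \eqref{eq:small} does not occur for large $L$.

By (R4) and (R2), the directions of $h^j$ and $\hat h^j$ differ by $O(e^{-cj})=O(q_j^{-c'})$ for large $j$. If $C_4$ is large, a failure of the lemma would therefore imply \eqref{eq:small}.
\end{proof}

\end{document}
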